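\documentclass[a4paper, 10pt, oneside, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[thm]{Remark}

\def\Flb{\overline{\mathbb F}_\ell}
\def\Zlb{\overline{\mathbb Z}_\ell}
\def\Qlb{\overline{\mathbb Q}_\ell}
\def\Gm{\mathbb G_m}
\def\D{\mathrm D}
\def\pD{{}^p\mathrm D}
\def\pH{{}^pH}
\def\Hc{\mathcal H}
\def\E{\mathcal E}
\def\K{\mathcal K}
\def\Lc{\mathcal L}
\def\Gc{\mathcal G}
\def\Pc{\mathcal P}
\def\Ac{\mathcal A}
\def\Cc{\mathcal C}
\def\Zc{\mathcal Z}
\def\cf{\mathfrak c}
\def\one{\mathbf 1}
\def\CS{\mathrm{CS}}
\def\Spr{\mathrm{Spr}}
\def\IC{\mathrm{IC}}
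\def\RG{\mathrm{R}\Gamma}
\def\id{\mathrm{id}}
\def\rs{\mathrm{rs}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

\title{Traces of monodromic Hecke categories and the unit character sheaf at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract.} We describe the categorical trace of the monodromic Hecke category of a reductive group, its center and the unit of this center, with no condition on the group or on the prime $\ell$. The unit is obtained from the parabolic induction of the cofree monodromic local system by taking Weyl group coinvariants in the abelian category of perverse sheaves. This removes the hypotheses from a theorem of Eteve. With coefficients of characteristic $\ell$, we show that homotopy coinvariants and intermediate extension give the unit exactly when $\ell$ does not divide the order of the Weyl group, and we compute the derived endomorphisms of the unit.

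\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $\ell\neq p$ be a prime and let $\Lambda\in\{\Flb,\Zlb,\Qlb\}$. Let $G$ be a possibly disconnected reductive group over $k$, with Borel pair $B=TU$ and Weyl group $W$. In \cite{Ete}, Eteve computes two categorical traces of the free monodromic Hecke category $\mathbb H$ of $G$. The trace of a Frobenius $F$ is the category of sheaves on $G/\Ad_FG$. The trace of the identity is described through one object, the unit of the center of $\mathbb H$. This object is identified with the $W$-invariants in the parabolic induction of the free monodromic local system on $T$, see \cite[Theorems 6.1.3 and 6.5.1]{Ete}. The second computation assumes that $G$ is connected, that its center is connected and that $\ell$ is good. Our first goal is to remove all three assumptions. Our second goal is to describe the unit when $\ell$ divides $|W|$.

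\subsection{Categorical traces and the unit}

We use the Hecke category $\Hc$ of ind-constructible monodromic sheaves on $U\backslash G/U$, as in \cite{Zhu} and \cite{GRV}. Verdier duality sends free monodromic sheaves into $\Hc$, and tensor products of $\Hc$ need no completion, see Remark \ref{rqueDictionary}. The free monodromic local system is replaced by its dual $\E$, and invariants by coinvariants. The unit $e$ of $\Hc$ is the pullback of $\E$ to $B$.

Let $\sigma$ be a bijective endomorphism of $G$ preserving $B$ and $T$. A \emph{$\sigma$-character sheaf} is a sheaf $A$ on $G/\Ad_\sigma G$ whose horocycle transform $\Lambda_U*A$ is monodromic. These form a category $\CS_\sigma$. We put $r=\dim T$ and let $W$ act on the parabolic induction $\ind(\E)$ by the Springer action twisted by the sign character.

\begin{thm}[Proposition \ref{propProjector}, Theorems \ref{thmUnit} and \ref{thmTrace}]\label{thmMain}
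The following holds for all $G$, $\ell$, $\Lambda$ and $\sigma$.
\begin{enumerate}
\item There are equivalences $\Tr(\sigma,\Hc)\simeq\Zc_\sigma(\Hc)\simeq\CS_\sigma$. If $\sigma$ is a Frobenius, then $\CS_\sigma=\D(G/\Ad_\sigma G)$.
\item Let $\one\in\CS_{\id}$ correspond to the unit of the center. Then $\Lambda_U*\one\simeq e$, and convolution with $\one$ is right adjoint to the inclusion $\CS_\sigma\subset\D(G/\Ad_\sigma G)$.
\item The complex $\one[r]$ is perverse, and
\[\one[r]\simeq(\ind(\E)[r])_W,\]
where coinvariants are taken in the abelian category of perverse sheaves.
\end{enumerate}
\end{thm}

The main new statement is (3). Statement (1) has many precedents: \cite{BZN} and \cite{BFO} for $D$-modules, \cite{GRV} for $\Qlb$-sheaves, \cite{BITV} when $|W|$ is invertible, \cite{Ete} and \cite{Zhu} for the Frobenius, and \cite{TCS} for loop groups. Our proof of it is a variant of the descent argument of \cite{BZN} and \cite{Ete}. Over $\Qlb$, the unit was found by Bezrukavnikov and Tolmachov \cite{BT} as an intermediate extension, using a vanishing theorem of Chen \cite{Che}. Another proof of such a vanishing theorem, for $|W|$ invertible, is given in \cite{BITV}.

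When $|W|$ is invertible, the skyscraper sheaf $\delta_1$ is the summand $\Spr_W$ of the Springer sheaf, and (3) follows by projecting to character sheaves. In general $\delta_1$ is not a summand of $\Spr$, and for $\ell=2$ it is not even equal to $\Spr_W$. We show that the difference disappears after projection. It contributes a perverse sheaf on which one monodromy operator is both nilpotent and surjective. This argument is inspired by the theory of negligible sheaves on tori \cite{GL}.

\subsection{The unit in characteristic $\ell$}

In this subsection $G$ is connected and $\Lambda=\Flb$. Over $\Qlb$, the unit can also be described by homotopy coinvariants or as an intermediate extension. Neither description extends to the primes dividing $|W|$.

\begin{thm}[Section \ref{sectionProofs}]\label{thmSharp}
The following are equivalent.
\begin{enumerate}
\item The prime $\ell$ does not divide $|W|$.
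\item The homotopy coinvariants $(\ind(\E)[r])_{hW}$ are perverse.
\item The sheaf $\one[r]$ has no nonzero subobject supported outside the regular semisimple locus.
\end{enumerate}
\end{thm}

The invariants in \cite[Lemma 5.2.1]{Ete} are homotopy invariants. The proof given there uses that the completed group algebra $\mathrm R_T$ is projective over $\Lambda[W]$. Since $\Lambda$ is a summand of $\mathrm R_T$, this requires $|W|$ to be invertible. Thus for $G=\mathrm{GL}_n$ and $\ell\le n$, where the hypotheses of \cite{Ete} hold, Theorem \ref{thmMain} is also a correction.

Let $Y$ be the tame fundamental group of $T$. For a set $I$ of simple reflections, let $L_I$ be the standard Levi subgroup and $W_I$ its Weyl group. Let $Y_I\subset Y$ be the set of points whose stabilizer is conjugate to $W_I$. We write $C_c$ for compactly supported locally constant $\Lambda$-valued functions. We call $\ell$ a torsion prime if the complex group with the root datum of $G$ has $\ell$-torsion in its integral cohomology.

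\begin{thm}[Section \ref{sectionProofs}]\label{thmEnd}
There is an isomorphism of graded vector spaces
\[\End^\bullet(\one)\simeq\prod_I\Hom\big(C_c(Y_I/W),H^\bullet(BL_I,\Lambda)\big),\]
where $W_I$ runs over the conjugacy classes of parabolic subgroups. Parabolic restriction defines a morphism of algebras
\[\End^\bullet(\one)\to\big(\Lambda[[Y]]\otimes H^\bullet(BT,\Lambda)\big)^W.\]
It is always bijective in degree $0$. It is injective if and only if $\ell$ is not a torsion prime, and it is bijective if in addition $\ell$ is odd.
\end{thm}

In characteristic zero, the ring of diagonal invariants appears in the description of character sheaves in \cite{Li}. At torsion primes we determine $\End^\bullet(\one)$ additively but do not compute its product.

\subsection{Convention and notations}

\subsubsection{Sheaves} For a scheme $X$ of finite type over $k$, we write $\D(X)$ for the ind-completion of the $\infty$-category of constructible complexes of $\Lambda$-modules. The equivariant category $\D_H(X)$ is defined by descent. Forgetful functors are $t$-exact and are left out of the notation. The perverse $t$-structure is extended so that filtered colimits are exact, and perverse sheaves may be ind-objects. Tate twists are trivialized. If $W$ acts on a perverse sheaf $A$, then $A_{hW}$ denotes the homotopy coinvariants and $A_W=\pH^0(A_{hW})$.

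\subsubsection{Group} We put $N=\dim U$, $W=N_G(T)/T$ and $W^\circ=N_{G^\circ}(T)/T$, and we write $X_*$ for the cocharacter lattice of $T$. The character $\sgn$ of $W$ is $-1$ on the simple reflections and trivial on the elements normalizing $B$. The categories $\D_G(G)$ and $\D_{G,\sigma}(G)$ refer to the actions $gxg^{-1}$ and $gx\sigma(g)^{-1}$, and likewise for $B$. We write $j_w$ for the inclusion of $BwB$ in $G$.

\subsubsection{Convolution} We put $A*A'=m_*(A\boxtimes A')$ and $A*_!A'=m_!(A\boxtimes A')$, where $m$ is the multiplication or an action map. By Artin's theorem $*$ is right $t$-exact. Convolution with a constructible complex has finite amplitude. For $A\in\D_{G,\sigma}(G)$ and $X\in\D(G)$ we have $X*A\simeq A*\sigma_*X$. An \emph{idempotent} is a map $\epsilon\to\delta_1$ which becomes invertible after convolution with $\epsilon$ on either side. The functor $\epsilon*-$ is then right adjoint to the inclusion of its image.

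\section{Monodromic sheaves and Hecke categories}

\subsection{The cofree local system}

In this subsection $n$ runs over the positive integers prime to $p$. We choose a generator of the tame fundamental group of $\Gm$, so that $Y=\varprojlim X_*/nX_*$. We write $[\lambda]\in\Lambda[X_*]$ for the element attached to $\lambda\in X_*$, and $J_n$ for the kernel of $\Lambda[X_*]\to\Lambda[X_*/nX_*]$.

\begin{defi}
We denote by $\E$ the tame ind-local system on $T$ whose stalk at $1$ is
\[E=\varinjlim_{n,m}\Hom(\Lambda[X_*]/J_n^m,\Lambda).\]
\end{defi}

Thus $E$ is a module of functions on $X_*$. The sheaf $\E$ is $W$-equivariant, the ring $\Lambda[X_*]$ acts on it, and evaluation at $0$ is a $W$-equivariant map $\E\to\delta_1$. Let $\K_n$ be the direct image of $\Lambda$ under the $n$-th power map of $T$. Then $\E$ is a filtered colimit of successive extensions of the $\K_n$.

Suppose that $T$ acts on a scheme, that $\phi:S\to T$ is a morphism of tori, and that $A$ is an $S$-equivariant sheaf. Then
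\begin{equation}\label{eqSummand}
\phi_*\Lambda*A\simeq\RG(S,\Lambda)\otimes A\quad\text{contains $A$ as a direct summand.}
\end{equation}

\begin{lem}\label{lemCofree}
\begin{enumerate}
\item For $0\neq\lambda\in X_*$, the endomorphism $[\lambda]-1$ of $\E$ is surjective, and it acts by zero on $\E*\lambda_*\Lambda$.
\item The map $\E\to\delta_1$ is an idempotent. If $T$ acts on a scheme, the image of $\E*-$ is generated under colimits by the sheaves which are equivariant for $T$ acting through some $n$-th power map.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a basis of $X_*$ with $\lambda=a\lambda_1$ and $a>0$. For surjectivity we may assume $r=1$. Put $z=[\lambda_1]$ and $a=a'p^b$ with $a'$ prime to $p$. The polynomial $(z^a-1)/(z^{a'}-1)$ is invertible modulo every $(z^n-1)^m$, since $p$ is invertible in $\Lambda$. So we may assume that $a$ is prime to $p$. Every function $f$ on $\mathbb Z$ has the form $(z^a-1)g$. If $(z^n-1)^m$ kills $f$, then $(z^{na}-1)^{m+1}$ kills $g$. This proves surjectivity.

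The complex $\E*\lambda_*\Lambda$ has ind-lisse cohomology sheaves. Its stalk at $1$ is the cohomology of $\Gm$ with coefficients in a pullback of $\E$, namely the fiber of $[-\lambda]-1$ on $E$. Hence it lies in degree $0$ and is killed by $[\lambda]-1$.

(2) By (1) and the K\"unneth formula, the stalk at $1$ of $\E*\K_n$ is the module of $nX_*$-periodic functions, in degree $0$. It maps isomorphically to the stalk of $\K_n$. By equivariance, $\E*\K_n\to\K_n$ is an isomorphism, and so is $\E*\E\to\E$. The sheaves $\K_n*A$ are equivariant through the $n$-th power map, and they generate a category containing $\E*A$. Conversely, an equivariant $A$ is a summand of $\K_n*A$ by \eqref{eqSummand}.
\end{proof}

We call the sheaves in the image of $\E*-$ \emph{monodromic}. For an action of $B$, we call a sheaf \emph{$B$-monodromic} if it is $U$-equivariant and monodromic.

\begin{lem}\label{lemClean}
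Let $f:Z\to Z'$ be a trivial $G$-torsor. On $B$-monodromic sheaves we have $f_!\simeq f_*[-2N-r]$.
\end{lem}

\begin{proof}
Factor $f$ as $Z\to Z/U\to Z/B\to Z'$. The sheaf descends along the first map, which is a bundle of affine spaces of dimension $N$. The last map is proper. The middle map is a composition of $r$ torsors $q$ under $\Gm$. Let $j$ be the inclusion of such a torsor in the associated line bundle, and let $i$ be the zero section. For monodromic $A$, the contraction principle \cite{Spr} gives $q_*A=i^*j_*A$ and $q_!A=i^!j_!A$. Finally $i^*j_*=i^!j_![1]$.
\end{proof}

\subsection{The Hecke category}

The constant sheaf $\Lambda_U$ and the sheaf $e=\Lambda_U*\E=\E*\Lambda_U$ are idempotents of $\D_B(G)$, and both are preserved by $\sigma_*$. The \emph{Hecke category} is
\[\Hc=e*\D(G)*e\subset\D(G).\]
It is monoidal for $*$, with unit $e$. By Lemma \ref{lemClean}, it is also monoidal for $*_!$, and the two products differ by a shift.

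\begin{lem}\label{lemKunneth}
The pairing $\RG(G,-\otimes^!-)$ identifies $\Hc$ with its dual. The exterior product identifies $\Hc^{\otimes n}$ with the Hecke category of $G^n$.
\end{lem}

\begin{proof}
Convolution with $e$ commutes with $j_{w*}$ and $j_w^!$. A $U\times U$-equivariant sheaf on $BwB$ is a pullback along the map $ut\dot wu'\mapsto t$ to $T$. So $\Hc$ is generated by the images under $j_{w*}$ of the pullbacks of the $\K_m$. These generators are constructible, hence compact. Their Verdier duals are again equivariant, hence lie in $\Hc$. Their exterior products generate the Hecke category of $G^n$, and full faithfulness is the K\"unneth formula.
\end{proof}

\begin{rque}\label{rqueDictionary}
By \cite[Theorem 2.7.1]{Ete}, free monodromic sheaves are pro-objects in the sense of Yun \cite[Appendix A]{BY}. Verdier duality turns them into objects of $\Hc$ and exchanges $*_!$ with $*$. Up to a shift, it sends the free monodromic units $\Delta_{1,\chi}$ to the summands of $e$. For $\mathbb H$, the K\"unneth formula of \cite[Section 6.2]{Ete} involves a completion along the monodromy. For $\Hc$ it holds with the ordinary tensor product, and this is the form of the trace that we compute.
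\end{rque}

\section{Springer theory}

\subsection{Induction and restriction}

Let $\Gamma:\D_B(G)\to\D_G(G)$ and $\Gamma_\sigma:\D_{B,\sigma}(G)\to\D_{G,\sigma}(G)$ be the left adjoints of the forgetful functors. Since $G/B$ is smooth and proper, they are the $*$-averaging functors shifted by $[2N]$. We use two standard properties.
\begin{itemize}
\item[($\Gamma$1)] For $X\in\D_B(G)$ and $A\in\D_{G,\sigma}(G)$ we have $\Gamma(X)*A\simeq\Gamma_\sigma(X*A)$. This is the projection formula, compare \cite{MV}.
\item[($\Gamma$2)] Let $U_w\subset U$ be the usual subgroup parametrizing the Schubert cell of $w$. The sheaf underlying $\Gamma(X)$ has a functorial finite filtration. Its graded pieces are the $*$-direct images of $\omega_{U_w}\boxtimes\Ad(\dot w)_*X$ under $(u,x)\mapsto uxu^{-1}$, for $w\in W$.
\end{itemize}

Let $\pi:\tilde G=G\times^BB\to G$ and $\tau:\tilde G\to T$ be the maps of the Grothendieck--Springer resolution. Parabolic induction is the functor $\ind:\D_T(T)\to\D_G(G)$ given by
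\[\ind(F)=\Gamma(\Lambda_U*F)=\pi_*\tau^*F[2N].\]
Its right adjoint is $\res=b_*a^!$, where $a:B\to G$ and $b:B\to T$ are the obvious maps. Note that $b^*\res(A)=a^!(\Lambda_U*A)$. We put
\[\Spr=\ind(\delta_1),\qquad\Gc=\ind(\Lambda_T)[r].\]
We let $c:\Spr\to\delta_1$ be adjoint to the identification $\delta_1=\res(\delta_1)$.

Let $Z\subset T$ be closed, $W$-stable and of codimension at least $d$. The fiber product $\tau^{-1}(Z)\times_G\tau^{-1}(Z)$ is the union over $w\in W$ of the varieties $G\times^{B\cap{}^wB}(Z\cdot(U\cap{}^wU))$. It therefore has dimension at most $\dim G-d$. Let $i_Z$ be the inclusion of $\pi(\tau^{-1}(Z))$ in $G$. For a local system $\Lc$ of free modules on $T$, we obtain
\begin{equation}\label{eqDepth}
i_Z^*\ind(\Lc)[r]\in\pD^{\le-d},\qquad i_Z^!\ind(\Lc)[r]\in\pD^{\ge d},
\end{equation}
the second statement by duality. In particular $\ind(\Lc)[r]$ is perverse, and it is the intermediate extension of its restriction to the regular semisimple locus $G^{\rs}\subset G^\circ$. The case $Z=\{1\}$ shows that $\Spr$ is perverse.

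The dimension estimate is inherited by the map $\nu=(\pi,\tau):\tilde G\to G\times T$. It is also inherited by the partial resolutions $\pi_J:\tilde G_J=G\times^{P_J}P_J\to G$ attached to the standard parabolic subgroups $P_J$ of $G^\circ$. So \eqref{eqDepth} also holds for the sheaves $\Pc_J=\pi_{J*}\Lambda[\dim G]$.

\subsection{The action of the Weyl group}

Over $G^{\rs}$, the map $\pi$ is a $W$-torsor and $\tau$ is equivariant. The sheaf $\nu_*\Lambda[\dim G]$ is an intermediate extension, so it is $W$-equivariant for the action of $W$ on $T$. Since
\[\ind(F)=\mathrm{pr}_{1*}(\nu_*\Lambda\otimes\mathrm{pr}_2^*F)[2N],\]
the group $W$ acts on $\ind(F)$ for every $W$-equivariant $F\in\D(T)$, functorially in $F$. This is the Springer action. \emph{Unless stated otherwise, we twist it by $\sgn$.}

\begin{lem}\label{lemSign}
The adjunction isomorphism $\Hom^\bullet(\Gc,\delta_1[r])=H^\bullet(BT)$ is $W$-equivariant. The map $c$ is $W$-invariant.
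\end{lem}

\begin{proof}
The left side is the equivariant homology of $\pi^{-1}(1)=G/B$. Let $s$ be a simple reflection and $\rho:\tilde G\to\tilde G_s$ the projection. For the untwisted action we have $1+s=\rho^*\rho_*$, as one checks over $G^{\rs}$. Over $1\in G$, the map $\rho$ is the projection $\bar\rho:G/B\to G/P_s$, and the excess bundle is its relative tangent bundle $T_{\bar\rho}$. By the excess intersection formula, $1+s$ acts on $H^\bullet(BT)$ by
\[x\mapsto c_1(T_{\bar\rho})\cdot\bar\rho^*\bar\rho_*x=x-s(x).\]
So the twisted action of $s$ is the natural one. The elements of $W$ normalizing $B$ act on $\tilde G$ itself, and for them the claim is clear. Finally, the equivariant map $\Lambda_T\to\delta_1$ identifies $\Hom^0(\Spr,\delta_1)$ with $H^0(BT)$.
\end{proof}

\begin{lem}\label{lemMackey}
Let $\eta:\E\to\res\ind(\E)$ be the unit of the adjunction. The maps $w\circ\eta$ define an isomorphism $\bigoplus_{w\in W}\E\to\res\ind(\E)$.
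\end{lem}

\begin{proof}
Stratify $\pi^{-1}(B)$ by Schubert cells. Each stratum is smooth of dimension $N+r$, and $b\pi$ makes it a bundle of affine spaces over $T$. On it, $\tau$ is the composition of $b\pi$ with an element of $W$. Hence $\res\ind(\E)$ is a successive extension of the sheaves $w_*\E$, and so is an ind-local system. It is thus enough to check the claim over $T^{\rs}$. There $\ind$ and $\res$ are the direct and inverse images along the $W$-torsor $T^{\rs}/T\to G^{\rs}/G$.
\end{proof}

\subsection{Descent along the Springer sheaf}

The next lemma replaces the splitting of $c$. It combines the exactness argument of \cite{BBM} and \cite[Corollary 3.3.5]{Ete} with the notion of descendability of \cite{Mat}.

\begin{lem}\label{lemDescent}
The fiber $C$ of $c$ lies in $\pD^{\le0}$. Let $A\in\D(G)$. If $\Spr*A$ lies in $\pD^{\le d}$, or is bounded below, or is zero, then $A$ has the same property. In particular $\Lambda_U*-$ is conservative on $\D_{G,\sigma}(G)$.
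\end{lem}

\begin{proof}
The map $c$ induces the trace $H^{2N}(G/B)\to\Lambda$ on the stalks at $1$, and the trace is surjective. This gives the first claim.

Convolving the triangle $\Spr\to\delta_1\to C[1]$ with $C^{*i}[i]$ gives maps $C^{*i}[i]\to C^{*(i+1)}[i+1]$. The fiber of their composition $\delta_1\to C^{*n}[n]$ is a successive extension of the objects $C^{*i}*\Spr[i]$ for $0\le i<n$. Now $C^{*n}\in\pD^{\le0}$, and the costalk at $1$ has finite cohomological dimension. So for large $n$ this composition is zero in the non-equivariant category $\D(G)$, and $\delta_1$ is a summand of its fiber. Therefore $A$ is a summand of a successive extension of the objects $C^{*i}*(\Spr*A)[i]$, which proves the second claim. The last claim follows, since $\Spr*A=\Gamma_\sigma(\Lambda_U*A)$ by ($\Gamma$1).
\end{proof}

\section{The unit in character sheaves}

\subsection{The projector onto character sheaves}

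In this section we define $\CS_\sigma\subset\D_{G,\sigma}(G)$ as the subcategory generated under colimits by the objects $\Gamma_\sigma(X)$ with $e*X\simeq X$. Proposition \ref{propProjector} shows that this agrees with the definition of the introduction. For such $X$ we have $\Hom(\Gamma_\sigma X,A)=\Hom(X,e*A)$. Hence the right orthogonal of $\CS_\sigma$ consists of the objects $A$ with $e*A=0$.

\begin{defi}
We denote by $\one\to\delta_1$ the counit of the right adjoint to the inclusion $\CS_{\id}\subset\D_G(G)$, evaluated at $\delta_1$.
\end{defi}

\begin{prop}\label{propProjector}
\begin{enumerate}
\item The map $\one*A\to A$ exhibits $\one*-$ as the right adjoint to the inclusion $\CS_\sigma\subset\D_{G,\sigma}(G)$.
\item There are isomorphisms $\Lambda_U*\one\simeq e$ over $\Lambda_U$ and $\one*\Spr\simeq\ind(\E)$ over $\Spr$. The second one is $W$-equivariant. For $A\in\D_G(G)$ we have $\res(\one*A)\simeq\E*\res(A)$.
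\item An object $A$ lies in $\CS_\sigma$ if and only if $\Lambda_U*A$ is monodromic. If $\sigma$ is a Frobenius, this holds for all $A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\one'$ be the cone of $\one\to\delta_1$. Then $e*\one'=0$, so $\one'*A$ is right orthogonal to $\CS_\sigma$. By ($\Gamma$1), the object $\one*A$ lies in $\CS_\sigma$.

(2) Let $X\in\D_B(G)$ satisfy $e*X\simeq X$. By ($\Gamma$2) and a change of variables in $U\times U_w$, the sheaf $\Lambda_U*\Gamma(X)$ is a successive extension of the sheaves $\Lambda_U*\Ad(\dot w)_*X*\omega_{U_w}$. They are monodromic for left translations, because $\Ad(\dot w)_*X$ is and $\E$ commutes with $\Lambda_U$. Hence $\Lambda_U*A$ is monodromic for all $A\in\CS_{\id}$. So both maps $\Lambda_U*\one\leftarrow e*\one\to e$ are isomorphisms.

By ($\Gamma$1), the map $\ind(\E)\to\Spr$ then becomes invertible after convolution with $\one$. Its source lies in $\CS_{\id}$, so it is the counit of (1). It is $W$-equivariant, which gives the compatibility with $W$. The formula for $\res$ follows by applying $a^!$ to $\Lambda_U*\one*A\simeq\E*\Lambda_U*A$.

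(3) We have $A\in\CS_\sigma$ if and only if $\one'*A=0$. By Lemma \ref{lemDescent}, this is equivalent to $\Lambda_U*\one'*A=0$. By (2), this says that $e*A\to\Lambda_U*A$ is an isomorphism. If $\sigma$ is a Frobenius, then $j_w^!(\Lambda_U*A)$ comes from a sheaf on $T$ which is equivariant through the Lang isogeny of $w\sigma$. An $n$-th power map with $n$ prime to $p$ factors through this isogeny, so the sheaf is monodromic.
\end{proof}

\subsection{Computation of the unit}

The map $c$ induces a $W$-invariant map $\ind(\E)\simeq\one*\Spr\to\one$.

\begin{thm}\label{thmUnit}
The complex $\one[r]$ is perverse, and this map induces an isomorphism $(\ind(\E)[r])_W\simeq\one[r]$.
\end{thm}

\begin{lem}\label{lemPerverse}
The complex $\one[r]$ is perverse.
\end{lem}

\begin{proof}
The complex $\Spr*\one=\ind(\E)$ lies in perverse degree $r$. By Lemma \ref{lemDescent}, the complex $\one$ is bounded below and lies in $\pD^{\le r}$. Suppose that its lowest cohomology is in degree $d<r$, and put $A=\pH^d(\one)[-d]$. We have
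\[\Hom^0(\Spr*A,\one)=\Hom^0_{\D_B(G)}(\Lambda_U*A,\Lambda_U*\one)=\Hom^0_{\D_B(G)}(\Lambda_U*A,e).\]
This group vanishes, because $\Lambda_U*A\in\pD^{\le d+N}$ while $e$ lies in perverse degree $r+N$. So the composition $\Spr*A\to A\to\one$ is zero. On the other hand it is surjective on $\pH^d$, since $C*A\in\pD^{\le d}$. This is a contradiction.
\end{proof}

For $K\in\pD^{\le0}$ we now know that $\one*K\in\pD^{\le r}$. The key point is that we gain one degree when the parabolic restriction vanishes.

\begin{lem}\label{lemKey}
Let $K\in\D_G(G)$ be supported on $G^\circ$ and lie in $\pD^{\le0}$. If $\res(\one*K)=0$, then $\one*K\in\pD^{\le r-1}$.
\end{lem}

\begin{proof}
Consider
\[Q=\Spr*\one*K=\ind(\E)*K=\Gamma(e*K).\]
It lies in $\pD^{\le r}$, and $\Lambda[X_*]$ acts on it through $\E$. By Lemma \ref{lemDescent}, it is enough to prove $\pH^r(Q)=0$.

The sheaf underlying $e*K$ is a successive extension of the sheaves $j_{w*}j_w^!(e*K)$ for $w\in W^\circ$. The sheaf $j_w^!(\Lambda_U*K)$ is the pullback of a sheaf $K_w$ on $T$, and $j_w^!(e*K)$ is the pullback of $\E*K_w$. For $w=1$ we have $\E*K_1=\E*\res(K)=0$ by hypothesis.

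For $w\neq1$, choose $\mu\in X_*$ such that $\lambda_w=\mu-w\mu$ is nonzero. Conjugation by $z\in T$ sends $t\dot w$ to $zw(z)^{-1}t\dot w$. So $K_w$ is equivariant for $\Gm$ acting by translations through $\lambda_w$. By \eqref{eqSummand}, the sheaf $\E*K_w$ is a summand of $\E*\lambda_{w*}\Lambda*K_w$, compatibly with the endomorphisms of $\E$. By Lemma \ref{lemCofree}, the element $[\lambda_w]-1$ acts on it by zero.

It follows that a power of $\prod_{w\neq1}([\lambda_w]-1)$ acts by zero on the sheaf underlying $e*K$. By ($\Gamma$2), a further power $f$ acts by zero on the sheaf underlying $Q$.

By Lemma \ref{lemCofree} again, $f$ is surjective on $\E$. Its kernel $\E'$ is an ind-local system, and we have a triangle
\[\ind(\E')*K\to Q\xrightarrow{f}Q\]
whose first term lies in $\pD^{\le r}$. Thus $f$ is both surjective and zero on $\pH^r(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmUnit}]
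By Lemma \ref{lemSign}, the map $c$ factors through $\Spr_W$. Let $K$ be the fiber of the resulting map $\Spr_{hW}\to\delta_1$. This map is surjective on $\pH^0$, so $K\in\pD^{\le0}$. Convolution with $\one$ gives a triangle
\begin{equation}\label{eqTriangle}
\one*K\to\ind(\E)_{hW}\to\one.
\end{equation}
The functor $\res$ commutes with colimits. By Lemma \ref{lemMackey}, the map $\eta$ induces an isomorphism $\E\simeq\res(\ind(\E)_{hW})$. The resulting map $\E\to\res(\one)\simeq\E$ is compatible with the maps to $\delta_1$, so it is the identity. Therefore $\res(\one*K)=0$. Lemma \ref{lemKey} gives $\one*K\in\pD^{\le r-1}$, so the second map of \eqref{eqTriangle} is an isomorphism on $\pH^r$. We conclude by Lemma \ref{lemPerverse}.
\end{proof}

\begin{rque}
Suppose that $\Lambda$ is a field and write $\E$ as a colimit of $W$-equivariant local systems $\E_m$. The free monodromic local system is the pro-object $(\E_m^\vee)_m$. By Verdier duality, the horocycle transform with compact supports sends the pro-perverse sheaf $\big((\ind(\E_m^\vee)[r])^W\big)_m$ to a shift of the free monodromic unit. This is the formula of \cite[Theorem 6.5.1]{Ete}, now valid for all $G$ and $\ell$, with invariants taken in perverse sheaves.
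\end{rque}

\section{Categorical traces of the Hecke category}

\subsection{Statement}

Let $\Hc_\sigma$ be the bimodule $\Hc$ with right action twisted by $\sigma_*$. We put
\[\Tr(\sigma,\Hc)=\Hc\otimes_{\Hc\otimes\Hc^{\mathrm{rev}}}\Hc_\sigma,\qquad\Zc_\sigma(\Hc)=\Fun_{\Hc\otimes\Hc^{\mathrm{rev}}}(\Hc,\Hc_\sigma),\]
using the product $*_!$ for the trace and $*$ for the center. Let $\Av_!:\D(G)\to\D_{G,\sigma}(G)$ be the left adjoint of the forgetful functor.

\begin{thm}\label{thmTrace}
There are equivalences $\Tr(\sigma,\Hc)\simeq\CS_\sigma\simeq\Zc_\sigma(\Hc)$. The canonical functor $\Hc\to\Tr(\sigma,\Hc)$ becomes $\Av_!$, and the canonical functor $\Zc_\sigma(\Hc)\to\Hc$ becomes $\Lambda_U*-$. For $\sigma=\id$, the second equivalence is monoidal and sends $\one$ to the unit.
\end{thm}

\subsection{Computation of the trace and of the center}

\begin{proof}
Put $\Ac^n=\D(G^{n+1})$ and $\Cc^n=\Hc^{\otimes(n+1)}\subset\Ac^n$. The right adjoint $\Pi:\Ac^n\to\Cc^n$ of the inclusion is convolution with $e$ on both sides of each factor. The face maps
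\begin{align*}
d_0(g,a_1,\dots,a_n)&=(g\sigma(a_1),a_2,\dots,a_n),\\
d_i(g,a_1,\dots,a_n)&=(g,\dots,a_ia_{i+1},\dots)\qquad(0<i<n),\\
d_n(g,a_1,\dots,a_n)&=(a_ng,a_1,\dots,a_{n-1})
\end{align*}
identify $G^{\bullet+1}$ with the \v Cech nerve of $G\to G/\Ad_\sigma G$. Hence $\D_{G,\sigma}(G)=\varprojlim(\Ac^\bullet,d_i^!)$. Degeneracies do not affect limits or colimits \cite[Lemma 6.5.3.7]{HTT}, so we only keep track of faces.

\emph{Step 1.} A kernel in $\Ac^n$ defines a functor $\Hc^{\otimes n}\to\Hc$ as follows. Take its $!$-tensor product with the $!$-pullbacks of $X_1,\dots,X_n$ along $a_n^{-1},\dots,a_1^{-1}$, apply $*$-pushforward along $g$, and convolve with $e$ on both sides. By Lemma \ref{lemKunneth}, this construction factors through $\Pi$ and identifies $\Cc^n$ with $\Fun(\Hc^{\otimes n},\Hc)$.

By base change and the projection formula, the functors $d_i^!$ go to the cofaces of the Hochschild cochain complex of $\Hc_\sigma$. These identifications come from isomorphisms between correspondences of schemes, so they are coherent. Thus $\Pi$ is a morphism of diagrams $(\Ac^\bullet,d_i^!)\to(\Cc^\bullet,\Pi d_i^!)$, and the limit of the target is $\Zc_\sigma(\Hc)$. We obtain a continuous functor
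\[\Phi:\D_{G,\sigma}(G)\to\Zc_\sigma(\Hc),\qquad\Phi(A)(X)=X*A.\]
It is monoidal if $\sigma=\id$. Let $\ev:\Zc_\sigma(\Hc)\to\Hc$ be the canonical functor. It is conservative, and $\ev\Phi(A)=e*A$.

Passing to left adjoints gives the subdiagram $(\Cc^\bullet,d_{i!})$ of $(\Ac^\bullet,d_{i!})$, which is the cyclic bar construction of $(\Hc,*_!)$. A colimit of presentable categories is the limit along the right adjoints \cite[Section 5.5.3]{HTT}. Hence $\Tr(\sigma,\Hc)\simeq\Zc_\sigma(\Hc)$, and $\Hc\to\Tr(\sigma,\Hc)$ becomes the left adjoint $L$ of $\ev$.

\emph{Step 2.} Let $\partial=d_{n+1}:G^{n+2}\to G^{n+1}$ be the last face. Let $y=d_i^!x$ with $x\in\Cc^n$ and $0\le i\le n$. We claim that
\begin{equation}\label{eqBC}
\partial_!\Pi y\to\Pi\partial_!y
\end{equation}
is an isomorphism. Its source lies in $\Cc^n$, so we must show that $\Pi\partial_!y'=0$, where $y'$ is the cone of $\Pi y\to y$.

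The sheaves $y$ and $y'$ are $B$-monodromic for the left action on $g$ and for the right action on $a_{n+1}$. So Lemma \ref{lemClean} shows that $\partial_!y'$ is a shift of $\partial_*y'$. Moreover, on $y$ and $y'$ the functor $\Pi$ only involves the $2n+2$ remaining actions, and $\partial_*$ commutes with convolution for these. Hence $\Pi\partial_*y'=\partial_*\Pi y'=0$, as claimed.

\emph{Step 3.} The last cofaces form a morphism $\Cc^\bullet\to\Cc^{\bullet+1}$. Its target is split with limit $\Hc$, and it induces $\ev$ on limits. By \eqref{eqBC} and base change, the left adjoints $\partial_!$ commute with the other cofaces. So $L$ is computed term by term \cite[Corollary 4.7.4.18]{HA}, and $\ev L(X)=\partial_!\Pi d_0^!X$. Similarly $\ev\Phi\Av_!(X)=\Pi\partial_!d_0^!X$. The case $n=0$ of \eqref{eqBC} now shows that $L(X)\to\Phi\Av_!(X)$ is an isomorphism. For $X\in\Hc$ and $A\in\D_{G,\sigma}(G)$ we deduce
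\[\Hom(\Phi\Av_!X,\Phi A)=\Hom(X,e*A)=\Hom(\Av_!X,A).\]
The objects $\Av_!X$ have the same right orthogonal as $\CS_\sigma$, so they generate it. The objects $L(X)$ generate $\Zc_\sigma(\Hc)$. Therefore $\Phi$ restricts to an equivalence on $\CS_\sigma$. On this category $e*A=\Lambda_U*A$. Finally $\Phi(\one)\simeq\Phi(\delta_1)$ is the unit when $\sigma=\id$.
\end{proof}

\section{The unit in characteristic $\ell$}

In this section $G$ is connected and $\Lambda=\Flb$. We denote by $\cf$ the quotient variety of $T$ by $W$, and we view $G$ over $\cf$ through the Steinberg map. For a $\Lambda[W]$-module $M$ we put $\Psi(M)=(\Gc\otimes M)_W$. For a set $I$ of simple reflections we put $\Psi_I=\Psi(\Lambda[W/W_I])=\Gc_{W_I}$. A parabolic subgroup of $W$ is a conjugate of some $W_I$.

\subsection{A resolution}

The complex below is a sheaf version of the one defining Alvis--Curtis duality \cite{CR}. The proof of its exactness is modelled on the acyclicity lemma of \cite{PS}.

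\begin{prop}\label{propResolution}
The alternating sums of the pullback maps define an exact sequence of perverse sheaves
\[0\to\Pc_I\to\cdots\to\bigoplus_{J\subset I,\,|J|=j}\Pc_J\to\cdots\to\Pc_\emptyset=\Gc\to\Psi_I\to0.\]
\end{prop}

\begin{proof}
For a finite-dimensional $\Lambda[W]$-module $M$, let $\IC(M)$ be the intermediate extension of the associated local system on $G^{\rs}$. This is an additive functor which preserves surjections, and $\Pc_J=\IC(\Lambda[W/W_J])$. For a simple reflection $s$, the endomorphism $1-s$ of $\Gc$ is thus a surjection onto $\Pc_s$ followed by the pullback map. This proves exactness at $\Gc$ and at $\Psi_I$.

Decompose $V=X_*\otimes\mathbb R$ into the facets of the reflection arrangement of $W_I$. Let $M_\bullet$ be the complex of compactly supported cellular cochains on $W\times_{W_I}V$, with the facets of codimension $j$ in homological degree $j$. The complex formed by the $\Pc_J$ is $\IC(M_\bullet)$. We must prove that its total complex lies in $\pD^{\ge0}$.

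Let $W'$ be a parabolic subgroup of rank $d$. As a $W'$-space, $W\times_{W_I}V$ is a disjoint union of spaces $W'\times_HV$, where $H\subset W'$ is parabolic. On each of them, use the facets of $H$ instead. This gives another equivariant cell structure on the one-point compactification. Hence $M_\bullet$ is homotopy equivalent over $W'$ to a complex in degrees $[0,d]$. Its terms are sums of modules $\Lambda[W'/H']$ with $H'$ parabolic, and each of these is a summand of the restriction of some $\Lambda[W/W_J]$.

Let $t\in T$ have stabilizer $W_t$. Let $W'$ be the pointwise stabilizer of $V^{W_t}$, and let $d(t)$ be its rank, which is the codimension of $V^{W_t}$. Since $W_t\subset W'$, the map $T/W'\to\cf$ is \'etale at the image of $t$. Over the resulting \'etale neighborhood, the $W$-torsor reduces to $W'$ on a dense open subset of $G$. So the functor $\IC$ factors there through restriction to $W'$. On this neighborhood, $\IC(M_\bullet)$ is therefore homotopy equivalent to a complex in degrees $[0,d(t)]$ whose terms are summands of sums of the $\Pc_J$.

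The set $\{t:d(t)\ge d\}$ is a finite union of fixed loci of codimension at least $d$. By \eqref{eqDepth}, the $!$-restriction of the total complex to the part of $G$ lying over $\{t:d(t)=d\}$ is in $\pD^{\ge0}$. These parts stratify $G$, which concludes the proof.
\end{proof}

\begin{corol}\label{corolStalks}
\begin{enumerate}
\item We have $\Hom^\bullet(\Psi_I,\delta_1[r])\simeq H^\bullet(BL_I)$, and the map $\Gc\to\Psi_I$ induces the restriction $H^\bullet(BL_I)\to H^\bullet(BT)$.
\item Let $I$ be minimal such that $\ell$ divides $|W_I|$, and let $u$ be a regular unipotent element. Then $\Psi_I$ has zero stalk and nonzero costalk at $u$.
\end{enumerate}
\end{corol}

\begin{proof}
(1) By Proposition \ref{propResolution}, the stalk of $\Psi_I$ at $1$ is $\RG(G/P_I,F)[\dim G]$. Here $F$ is the total cofiber of the cube formed by the direct images of $\Lambda$ under the maps $G/P_J\to G/P_I$, for $J\subset I$.

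The stalk of $F$ is computed from the groups $H^\bullet(P_I/P_J)$, which have compatible Schubert bases. The class indexed by $w\in W_I$ occurs for $J$ exactly when $ws>w$ for all $s\in J$. The corresponding summand of the cube is acyclic unless $w$ is the longest element of $W_I$. So $F$ is the top direct image of $\Lambda$ under $G/B\to G/P_I$.

It follows that the map $\Gc\to\Psi_I$ induces on the stalks at $1$ the equivariant pushforward of chains $C_*(G/B)[r]\to C_*(G/P_I)[r]$. Taking equivariant maps to $\Lambda[r]$ gives the restriction $H_G^\bullet(G/P_I)\to H_G^\bullet(G/B)$.

(2) Each $\pi_J^{-1}(u)$ is a point. So the pullback maps are isomorphisms on the stalks at $u$. Since $I\neq\emptyset$, the stalk of $\Psi_I$ is zero. Dually, the costalks of the $\Pc_J$ are lines placed in the same degree, and the trace maps $\Pc_J\to\Pc_I$ are isomorphisms on them. For $J\subsetneq I$, the composition $\Pc_I\to\Pc_J\to\Pc_I$ is multiplication by $[W_I:W_J]$, which is zero. Hence the first differential of the resolution vanishes on costalks, and the costalk of $\Psi_I$ is nonzero.
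\end{proof}

\subsection{The unit near the unipotent variety}

In characteristic $\ell$ we have $\E=\varinjlim\K_n$, and $E=C(Y)$ is the space of locally constant functions on $Y$.

\begin{lem}\label{lemPermutation}
There is an isomorphism of $W$-modules $E\simeq\bigoplus_I\Lambda[W/W_I]\otimes C_c(Y_I/W)$, where $W_I$ runs over the conjugacy classes of parabolic subgroups. Every $Y_I$ is nonempty.
\end{lem}

\begin{proof}
If $H\subset W$ fixes $y\in Y$, then $y$ lies in the closure of $X_*^H$. So $y$ is fixed by the pointwise stabilizer of $X_*^H$, which is parabolic. Hence all stabilizers are parabolic, and all parabolic subgroups occur already on $X_*$.

Order the $Y_I$ by decreasing size of $W_I$, so that their initial unions are closed. This gives a filtration of $E$ with graded pieces $C_c(Y_I)$. The map $Y_I\to Y_I/W$ is a finite covering of a locally compact, second countable, totally disconnected space, with constant orbit type. So $Y_I\simeq W/W_I\times(Y_I/W)$, and $C_c(Y_I)$ is a sum of copies of $\Lambda[W/W_I]$. A $W_I$-invariant locally constant function on a closed invariant subset of $Y$ extends to such a function on $Y$. Therefore the filtration splits.
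\end{proof}

Let $\cf^h$ be the strict henselization of $\cf$ at the image of $1$, and let $G^h=G\times_\cf\cf^h$. By sheaves on $G^h$ we mean ind-objects in the colimit of the constructible categories over the \'etale neighborhoods of this point. Pullback to $G^h$ is $t$-exact, and it does not change stalks or costalks at unipotent elements.

\begin{lem}\label{lemLocal}
On $G^h$, there is a $W$-equivariant isomorphism $\ind(\E)[r]\simeq\Gc\otimes E$. It induces an isomorphism $\one[r]\simeq\Psi(E)$.
\end{lem}

\begin{proof}
The scheme $T\times_\cf\cf^h$ is the strict henselization of $T$ at $1$. On it the sheaves $\K_n$ are constant, compatibly with $W$ and with the transition maps. This gives the first isomorphism. The second follows from Theorem \ref{thmUnit}.
\end{proof}

\subsection{Proofs of Theorems \ref{thmSharp} and \ref{thmEnd}}\label{sectionProofs}

\begin{proof}[Proof of Theorem \ref{thmSharp}]
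If $\ell$ does not divide $|W|$, then coinvariants are exact and $\one[r]$ is a summand of $\ind(\E)[r]$. So (2) holds, and (3) follows from \eqref{eqDepth}.

Suppose that $\ell$ divides $|W|$, and take $I$ and $u$ as in Corollary \ref{corolStalks}(2). By Lemmas \ref{lemPermutation} and \ref{lemLocal}, on $G^h$ the sheaf $\Psi_I$ is a summand of $\one[r]$, and $\Gc_{hW_I}$ is a summand of $(\ind(\E)[r])_{hW}$.

If (2) holds, then $\Gc_{hW_I}=\Psi_I$ on $G^h$. The unit $\Lambda_G[\dim G]\to\Gc$ and the trace $\Gc\to\Lambda_G[\dim G]$ show that the stalk and the costalk of $\Gc$ at $u$ are both shifts of the representation $\sgn$. So the stalk and the costalk of $\Gc_{hW_I}$ differ by a shift. This contradicts Corollary \ref{corolStalks}(2).

If (3) holds, then on $G^h$ the sheaf $\Psi_I$ has no subobject supported outside $G^{\rs}$. It has no such quotient either, being a quotient of $\Gc$. So it is the intermediate extension of the local system attached to $\mathrm{Ind}_{W_I}^W\sgn$, and is self-dual. This again contradicts Corollary \ref{corolStalks}(2).
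\end{proof}

\begin{proof}[Proof of Theorem \ref{thmEnd}]
For a $W$-module $M$, put $h(M)=\Hom^\bullet(\Psi(M),\delta_1[r])$. This functor sends direct sums to products. By Lemma \ref{lemSign}, the quotient map $\Gc\otimes M\to\Psi(M)$ induces a natural map
\begin{equation}\label{eqRes}
h(M)\to\Hom_W(M,H^\bullet(BT)).
\end{equation}
Let $E_n$ be the stalk of $\K_n$ at $1$. Maps to $\delta_1$ only depend on the equivariant stalk at $1$. So Theorem \ref{thmUnit} and the proof of Lemma \ref{lemLocal} give
\[\End^\bullet(\one)=\Hom^\bullet(\one,\delta_1)=\varprojlim_nh(E_n)=h(E).\]
No derived limit appears, since each $h(E_n)$ is finite-dimensional in each degree. Lemma \ref{lemPermutation} and Corollary \ref{corolStalks}(1) now give the first statement.

The functor $\res$ defines a morphism of algebras from $\End^\bullet(\one)$ to
\[\End^\bullet_{\D_T(T)}(\E)=\Hom^\bullet_{\D_T(T)}(\E,\delta_1)=\Hom(E,H^\bullet(BT))=\Lambda[[Y]]\otimes H^\bullet(BT).\]
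By adjunction it is composition with $\ind(\E)\to\one$, that is, the map \eqref{eqRes} for $M=E$. By Lemma \ref{lemPermutation} and Corollary \ref{corolStalks}(1), it is a product of restriction maps $H^\bullet(BL_I)\to H^\bullet(BT)^{W_I}$, and every $I$ occurs. These maps are bijective in degree $0$.

By \cite{FP}, the groups $H^\bullet(BL_I)$ can be computed for the corresponding complex groups. If $\ell$ is a torsion prime, then $H^\bullet(BG,\mathbb Z)$ has $\ell$-torsion \cite{Bor}. So $H^\bullet(BG,\Lambda)$ has classes of odd degree, and restriction to $T$ is not injective. Otherwise $\ell$ is not a torsion prime for any $L_I$, and each $H^\bullet(BL_I)$ injects into $H^\bullet(BT)$ \cite{Bor}. For $\ell$ odd, the image is the ring of $W_I$-invariants \cite{Dem}.
\end{proof}

\begin{thebibliography}{BITV}

\bibitem[BBM]{BBM} R. Bezrukavnikov, A. Braverman, I. Mirkovi\'c, \emph{Some results about the geometric Whittaker model}, Adv. Math. 186 (2004).

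\bibitem[BFO]{BFO} R. Bezrukavnikov, M. Finkelberg, V. Ostrik, \emph{Character $D$-modules via Drinfeld center of Harish-Chandra bimodules}, Invent. Math. 188 (2012).

\bibitem[BITV]{BITV} R. Bezrukavnikov, A. Ionov, K. Tolmachov, Y. Varshavsky, \emph{Equivariant derived category of a reductive group as a categorical center}, arXiv:2305.02980.

\bibitem[Bor]{Bor} A. Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. 13 (1961).

\bibitem[BT]{BT} R. Bezrukavnikov, K. Tolmachov, \emph{Monodromic model for Khovanov--Rozansky homology}, arXiv:2008.11379.

\bibitem[BY]{BY} R. Bezrukavnikov, Z. Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory 17 (2013).

\bibitem[BZN]{BZN} D. Ben-Zvi, D. Nadler, \emph{The character theory of a complex group}, arXiv:0904.1247.

\bibitem[Che]{Che} T.-H. Chen, \emph{On a conjecture of Braverman--Kazhdan}, J. Amer. Math. Soc. 35 (2022).

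\bibitem[CR]{CR} M. Cabanes, J. Rickard, \emph{Alvis--Curtis duality as an equivalence of derived categories}, in Modular representation theory of finite groups, de Gruyter, 2001.

\bibitem[Dem]{Dem} M. Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. 21 (1973).

\bibitem[Ete]{Ete} A. Eteve, \emph{Free monodromic Hecke categories and their categorical traces}, arXiv:2412.13323.

\bibitem[FP]{FP} E. Friedlander, B. Parshall, \emph{\'Etale cohomology of reductive groups}, in Algebraic $K$-theory (Evanston, 1980), Lecture Notes in Math. 854, 1981.

\bibitem[GL]{GL} O. Gabber, F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996).

\bibitem[GRV]{GRV} D. Gaitsgory, N. Rozenblyum, Y. Varshavsky, \emph{Applications of (higher) categorical trace II: Deligne--Lusztig theory}, arXiv:2603.26957.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

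\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, 2009.

\bibitem[Li]{Li} P. Li, \emph{Derived categories of character sheaves}, arXiv:1803.04289.

\bibitem[Mat]{Mat} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem[MV]{MV} I. Mirkovi\'c, K. Vilonen, \emph{Characteristic varieties of character sheaves}, Invent. Math. 93 (1988).

\bibitem[PS]{PS} C. Peskine, L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

\bibitem[Spr]{Spr} T. A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984).

\bibitem[TCS]{TCS} \emph{Tame character sheaves and Newton stratification on loop groups}, arXiv:2612.31927.

\bibitem[Zhu]{Zhu} X. Zhu, \emph{Tame categorical local Langlands correspondence}, arXiv:2504.07482.

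\end{thebibliography}

\end{document}
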